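\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\def\calH{\mathcal{H}}
\def\calO{\mathcal{O}}
\def\calS{\mathcal{S}}
\def\CC{\mathbb{C}}
\def\GG{\mathbb{G}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\bff{\mathbf{f}}
\DeclareMathOperator{\Spm}{Spm}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cycl}{\mathrm{cycl}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\WT}{\mathrm{WT}}

\begin{document}

\title[The Gauss--Manin connection as a Rankin--Cohen bracket]{The Gauss--Manin connection in $p$-adic families as a Rankin--Cohen bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

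\begin{abstract}
We give a short proof of the theorem of Harron--Xiao and Urban that the Gauss--Manin connection extends to $p$-adic families of nearly overconvergent modular forms. The operator is the first Rankin--Cohen bracket with the Hodge filtration, regarded as a vector-valued modular form of weight $-1$. This defines it globally and without choices. Euler's identity shows that it takes values in the right space, and the Leibniz rule shows that it has the right classical specializations.

\vspace*{12pt}
\noindent\textsc{R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de Harron--Xiao et Urban selon lequel la connexion de Gauss--Manin s'\'etend aux familles $p$-adiques de formes quasi-surconvergentes. L'op\'erateur est le premier crochet de Rankin--Cohen avec la filtration de Hodge, vue comme forme modulaire vectorielle de poids $-1$. La preuve se r\'eduit \`a l'identit\'e d'Euler et \`a la r\`egle de Leibniz.
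\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Maass--Shimura operator raises the weight of a nearly holomorphic modular form by $2$, and its algebraic counterpart is the Gauss--Manin connection. To use it in the construction of $p$-adic $L$-functions for finite slope families, one must first let the weight vary $p$-adically. Harron--Xiao \cite{HX} and Urban \cite{U} showed independently that this is possible. The purpose of this note is to deduce their theorem from one formula.

Let $p$ be any prime, $A$ an affinoid $\QQ_p$-algebra, and $\chi_A:\ZZ_p^\times\to A^\times$ a continuous character. Write $M_r^{\dagger,v}(\chi_A)$ for the module of nearly overconvergent forms of weight $\chi_A$, type $r$ and radius $v$ defined in \cite{HX}. The definition, recalled in \S\ref{S:forms}, requires an integer $n\geq3$ and a rational number $v$ with
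\begin{equation}\tag{$*$}\label{E:range}
|\chi_A(\exp(p^{n-1}))-1|<p^{-1/(p-1)}\qquad\text{and}\qquad 0<v<\frac{p-1}{p^n}.
\end{equation}
The first condition holds for all large $n$.

\begin{thm}
Assume \eqref{E:range}. For every $r\geq0$ there is an $A$-linear map
\[
\nabla^{\chi_A,r}:M_r^{\dagger,v}(\chi_A)\longrightarrow M_{r+1}^{\dagger,v}(\chi_A\chi_\cycl^2)
\]
whose specialization at any point of $\Spm(A)$ of classical weight $\epsilon\chi_\cycl^k$ agrees, on nearly algebraic forms, with the classical Gauss--Manin connection.
\end{thm}

Several proofs are known. Urban's rests on $q$-expansions. Harron and Xiao split the Hodge filtration, interpolate one matrix entry of the connection by means of a connection on a principal bundle, reassemble the operator from a formula of Katz, and then check that the splitting did not matter. Later constructions, which have wider aims, pass to larger objects. Liu \cite{L} uses Banach sheaves attached to $(\mathfrak g,Q)$-modules. Andreatta and Iovita \cite{AI} use formal vector bundles with marked sections and Grothendieck's description of connections. Aycock \cite{Ay} and Graham, Pilloni and Rodrigues Jacinto \cite{GPR} work on the bundle of filtered frames of de Rham cohomology. For the theorem above, this last route is the most direct of those we know. One realizes forms of type $r$ as homogeneous functions on the frame bundle of degree at most $r$ in the unipotent direction, turns the connection into a derivation of the functions on that bundle, and determines its effect on weight and degree. The proof below stays with the sheaves that occur in the definition of $M_r^{\dagger,v}(\chi_A)$. It needs neither this translation, nor a splitting, nor a gluing or density argument.

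Here is the construction. Let $\omega\subset\calH$ be the Hodge filtration on the de Rham cohomology of the universal elliptic curve. A form $f\in M_r^{\dagger,v}(\chi_A)$ is a homogeneous section of $\Sym^r\calH$ over an open part of the space of nonzero vectors of $\omega$. On that space $\omega$, and hence $\calH$, has a tautological section $t$. We set
\[
\nabla^{\chi_A,r}f=\frac{t\,\nabla f+(\WT(\chi_A)-r)\,f\,\nabla t}{\theta},
\]
where $\WT(\chi_A)$ is the derivative of $\chi_A$ at $1$, and $\theta$ is the $1$-form that corresponds to $t^2$ under Kodaira--Spencer. By Euler's identity for homogeneous functions, the numerator is a multiple of $\theta$. In classical weight $k$, the numerator is $t^{1+r-k}\nabla(t^{k-r}f)$ by the Leibniz rule. These two observations prove the theorem.

The ingredients are not new. The numerator is the first bracket of Rankin \cite{R} and Cohen \cite{C}, applied to $f$ and $t$. Over $\CC$, the section $t$ is the form $\tau\mapsto\binom{\tau}{1}$ of weight $-1$ that underlies the work of Kuga and Shimura \cite{KS}. Choie and Lee \cite{CL} use Rankin--Cohen brackets to describe forms with values in symmetric powers, and Zemel \cite{Z1,Z2} describes nearly holomorphic forms and their weight-changing operators in terms of such vector-valued forms. The idea of differentiating on the total space of $\omega$ and restricting to the open subspace of Andreatta--Iovita--Stevens \cite{AIS} and Pilloni \cite{P} comes from \cite{HX}. What we add is the observation that, on this open subspace, the bracket with $t$ is already the required operator.

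Section~\ref{S:forms} recalls the objects that appear in the statement. The theorem is proved in \S\S\ref{S:pullback}--\ref{S:proof}. Afterwards we check that our operator is the one in \cite{HX} and compute its effect on $q$-expansions.

\section{Nearly overconvergent modular forms as homogeneous sections}\label{S:forms}

We follow the definitions of \cite[\S2]{HX}, which are based on \cite{AIS} and \cite{P}. The only results we quote are those needed to define the spaces and the classical operator.

\subsection{Weights}
We regard $\chi_\cycl$ as the character $a\mapsto a$ of $\ZZ_p^\times$. Fix $n$ and $v$ as in \eqref{E:range}, and let $\kappa:\ZZ_p^\times\to A^\times$ be a continuous character satisfying the first inequality there. This inequality is preserved by specialization and by twisting by powers of $\chi_\cycl$. Put $\WT(\kappa)=p^{1-n}\log\kappa(\exp(p^{n-1}))\in A$. Then
\begin{equation}\label{E:analytic}
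\kappa(a)=\exp\big(\WT(\kappa)\log a\big)\qquad\text{for }a\in1+p^{n-1}\ZZ_p,
\end{equation}
so $\WT(\kappa)$ is the derivative of $\kappa$ at $1$. The same formula extends $\kappa$ to an analytic character of $\ZZ_p^\times(1+p^{n-1}\calO_{\CC_p})$.

A \emph{classical weight} is a character $\epsilon\chi_\cycl^k$, with values in a finite extension $K$ of $\QQ_p$, where $k\geq2$ is an integer and $\epsilon$ has finite order. If $\kappa$ is of this form, then $\WT(\kappa)=k$, and \eqref{E:analytic} shows that $\epsilon$ factors through $(\ZZ/p^n\ZZ)^\times$.

\subsection{The classical operator}\label{S:classical}
Let $X$ be the compactified modular curve over $\QQ_p$ of a fixed, sufficiently small level prime to $p$, with cusps $C$ and universal generalized elliptic curve $E$. Put $\Omega^1=\Omega^1_X(\log C)$. We have the Hodge line bundle $\omega$ inside the logarithmic de Rham cohomology $\calH$ of $E$, the Gauss--Manin connection $\nabla:\calH\to\calH\otimes\Omega^1$, and the Kodaira--Spencer isomorphism $\Omega^1\cong\omega^2$; see \cite[Appendix~1]{K}. We keep the same notation for their pullbacks to the compactified curve $X_n$ that also classifies an embedding $\iota:\mu_{p^n}\hookrightarrow E$.

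Let $0\leq r\leq k$. The space $M_{k,r}(\epsilon)$ of \emph{nearly algebraic forms} consists of the sections $\phi$ of $\omega^{k-r}\otimes\Sym^r\calH$ over $X_{n,K}$ such that $\phi(E,a\iota)=\epsilon(a)\phi(E,\iota)$ for $a\in\ZZ_p^\times$. For trivial $\epsilon$ it contains the sections over $X$. The \emph{classical Gauss--Manin connection} $\nabla^{k,r}:M_{k,r}(\epsilon)\to M_{k+2,r+1}(\epsilon)$ is obtained by viewing $\phi$ as a section of $\Sym^k\calH$ and applying $\nabla$. The result lies in
\[
\omega^{k-r-1}\otimes\Sym^{r+1}\calH\otimes\Omega^1\cong\omega^{k-r+1}\otimes\Sym^{r+1}\calH.
\]
When $r=k$, one uses here the inclusion $\Sym^k\calH\subset\omega^{-1}\otimes\Sym^{k+1}\calH$.

\subsection{The torsor of differentials}\label{S:torsor}
Let $T^\times\to X_\rig$ be the space of pairs $(y,\nu)$ with $y\in X_\rig$ and $\nu$ a nonzero vector of $\omega_y$. The group $\GG_m$ acts by scaling $\nu$. Let $X(v)$ be the affinoid on which the Hasse invariant has valuation at most $v$. Over $X(v)$, the curve $E$ has a canonical subgroup $C_n$ of order $p^n$.

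Consider the triples $(y,\gamma,\nu)$ in which $y\in X(v)$, $\gamma$ generates the Cartier dual of $C_{n,y}$, and $\nu$ is an integral invariant differential whose restriction to the canonical subgroup is the Hodge--Tate image of $\gamma$. By \cite[Th\'eor\`eme~3.2, Proposition~3.5 and \S3.4]{P}, these form a rigid space $F$, and forgetting $\gamma$ is an open immersion $F\hookrightarrow T^\times$. Moreover, $F$ is a torsor over $X(v)$ under an open subgroup $G\subset X(v)\times\GG_{m,\rig}$ with fibers
\[
G_y=\ZZ_p^\times\cdot\{a:|a-1|\leq\rho_y\},\qquad p^{-n}\leq\rho_y<p^{1-n}.
\]
These are the spaces $F_n^\times$ and $G_n$ of \cite[\S2.3]{HX}.

A generator $\gamma$ is an isomorphism $C_{n,y}\to\mu_{p^n}$. Taking $\iota=\gamma^{-1}$ defines a morphism $j:F\to X_{n,\rig}$ over $X_\rig$. Multiplying $\nu$ by $a\in\ZZ_p^\times$ replaces $\gamma$ by $a\gamma$, and so replaces $\iota$ by $a^{-1}\iota$.

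\subsection{Nearly overconvergent forms}\label{S:definition}
Put $F_A=F\times\Spm(A)$. Let $\boldsymbol\omega^\kappa$ be the line bundle on $X(v)\times\Spm(A)$ associated with the torsor $F$ and the character $\kappa$. Its sections are the functions on $F_A$ satisfying
\begin{equation}\label{E:equivariance}
f(y,a\nu)=\kappa(a)^{-1}f(y,\nu)\qquad\text{for }a\in G_y.
\end{equation}
The sign is the one for which $\boldsymbol\omega^{\chi_\cycl^k}=\omega^k$. By definition,
\[
M_r^{\dagger,v}(\chi_A)=\Gamma\big(X(v)\times\Spm(A),\ \boldsymbol\omega^{\chi_A\chi_\cycl^{-r}}\otimes\Sym^r\calH\big).
\]
Associated bundles commute with base change, and $X(v)$ is affinoid. So for $x\in\Spm(A)$, with residue field $K$ and character $\chi_x$, restriction to $F\times\{x\}$ identifies $M_r^{\dagger,v}(\chi_A)\otimes_AK$ with $M_r^{\dagger,v}(\chi_x)$.

We do not assume that $A$ is reduced. Nevertheless, if $Z$ is smooth, a function on $Z\times\Spm(A)$ is determined by its values in $A\widehat\otimes\CC_p$ at the points of $Z(\CC_p)$, as one sees by expanding it in a Schauder basis of $A$ over $\QQ_p$. Pointwise identities such as \eqref{E:equivariance} are understood in this sense.

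Let $\pi:F_A\to X(v)$ be the projection, and put $\calS^r=\pi^*\Sym^r\calH$. Each $a\in\ZZ_p^\times$ is an automorphism of $F_A$ over $X(v)$, so $a^*$ acts on the sections of any bundle pulled back by $\pi$. We call such a section $f$ \emph{homogeneous of weight $\kappa$} if $a^*f=\kappa(a)^{-1}f$ for all $a\in\ZZ_p^\times$.

\begin{lemma}\label{L:homogeneous}
The module $M_r^{\dagger,v}(\chi_A)$ consists of the global sections of $\calS^r$ that are homogeneous of weight $\kappa=\chi_A\chi_\cycl^{-r}$.
\end{lemma}

\begin{proof}
After trivializing $\calH$ locally on $X(v)$, we need only see that \eqref{E:equivariance} holds on $G_y$ if it holds on $\ZZ_p^\times$. For fixed $(y,\nu)$, both sides are analytic in $a$. The space $G_y$ is a finite union of closed disks, each containing infinitely many points of $\ZZ_p^\times$, and a nonzero analytic function on a closed disk has finitely many zeros.
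\end{proof}

\subsection{The tautological section}
The formula $t(y,\nu)=\nu$ defines a generator $t$ of $\pi^*\omega\subset\calS^1$. Let $\theta$ be the generator of $\pi^*\Omega^1$ that corresponds to $t^2$ under Kodaira--Spencer. Then
\[
a^*t=at\qquad\text{and}\qquad a^*\theta=a^2\theta.
\]
In this notation, the usual inclusion $M_{k,r}(\epsilon)\subset M_r^{\dagger,v}(\epsilon\chi_\cycl^k)$ is the map $\phi\mapsto f_\phi$ defined by
\begin{equation}\label{E:inclusion}
j^*\phi=t^{k-r}\otimes f_\phi.
\end{equation}
Indeed, $a^*j^*\phi=\epsilon(a)^{-1}j^*\phi$ by \S\ref{S:torsor}, so $f_\phi$ is homogeneous of weight $\epsilon\chi_\cycl^{k-r}$.

\section{The Gauss--Manin connection as a bracket}

We now construct the operator and prove the theorem.

\subsection{The pulled-back connection}\label{S:pullback}
Let $\widetilde\Omega=\Omega^1_{F_A/A}(\log\pi^{-1}C)$. This is a bundle of rank two containing $\pi^*\Omega^1=\calO_{F_A}\theta$. The ordinary pullback of the Gauss--Manin connection is the map
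\[
\nabla:\calS^r\to\calS^r\otimes\widetilde\Omega,\qquad
\nabla(g\cdot\pi^*s)=\pi^*s\otimes dg+g\cdot\pi^*(\nabla s),
\]
for $g$ a local function on $F_A$ and $s$ a local section of $\Sym^r\calH$. It is an $A$-linear derivation on the algebra $\bigoplus_r\calS^r$. It commutes with $a^*$ for $a\in\ZZ_p^\times$, because $\pi\circ a=\pi$.

\begin{proposition}\label{P:bracket}
Let $f$ be a global section of $\calS^r$, homogeneous of weight $\kappa$. There is a unique global section $Df$ of $\calS^{r+1}$ such that
\begin{equation}\label{E:bracket}
Df\otimes\theta=t\,\nabla f+\WT(\kappa)\,f\,\nabla t.
\end{equation}
It is homogeneous of weight $\kappa\chi_\cycl$.
\end{proposition}

\begin{proof}
The right side is a global section of $\calS^{r+1}\otimes\widetilde\Omega$, and we may check locally on $X(v)$ that it is a multiple of $\theta$. Write $t=ze$, with $e$ a local generator of $\omega$. Since $F$ is open in $T^\times$, the function $z$ is a coordinate along the fibers, and $\theta$, $dz/z$ is a basis of $\widetilde\Omega$. The coefficient of $dz/z$ in $\nabla f$ is $z\,\partial f/\partial z$, computed in any basis of $\calS^r$ pulled back from $X(v)$. Differentiating $a^*f=\kappa(a)^{-1}f$ and $a^*t=at$ at $a=1$ gives Euler's identities
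\[
z\frac{\partial f}{\partial z}=-\WT(\kappa)f,\qquad z\frac{\partial t}{\partial z}=t.
\]
The coefficient of $dz/z$ on the right side of \eqref{E:bracket} is therefore $-\WT(\kappa)tf+\WT(\kappa)ft=0$. Thus $Df$ exists and is unique.

Applying $a^*$ multiplies the right side of \eqref{E:bracket} by $a\kappa(a)^{-1}$, and multiplies $\theta$ by $a^2$. Hence $a^*Df=a^{-1}\kappa(a)^{-1}Df$.
\end{proof}

\subsection{Proof of the theorem}\label{S:proof}
Take $\kappa=\chi_A\chi_\cycl^{-r}$, so that $\kappa\chi_\cycl=(\chi_A\chi_\cycl^2)\chi_\cycl^{-(r+1)}$. By Lemma~\ref{L:homogeneous} and Proposition~\ref{P:bracket}, $f\mapsto Df$ is a map
\[
\nabla^{\chi_A,r}:M_r^{\dagger,v}(\chi_A)\longrightarrow M_{r+1}^{\dagger,v}(\chi_A\chi_\cycl^2).
\]
Formula \eqref{E:bracket} is $A$-linear in $f$ and commutes with base change in $A$. In particular, the specialization of $\nabla^{\chi_A,r}$ at $x\in\Spm(A)$ is $\nabla^{\chi_x,r}$.

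Suppose that $\chi_x=\epsilon\chi_\cycl^k$ is classical, so that $\WT(\kappa)$ specializes to $k-r$. Let $\phi\in M_{k,r}(\epsilon)$. Since $j$ is a morphism over $X_\rig$, it is compatible with the connections pulled back from $X_\rig$. So \eqref{E:inclusion} and the Leibniz rule give
\[
j^*(\nabla\phi)=\nabla(t^{k-r}f_\phi)
=t^{k-r-1}\big(t\,\nabla f_\phi+(k-r)f_\phi\nabla t\big)
=t^{k-r-1}Df_\phi\otimes\theta.
\]
Kodaira--Spencer replaces $\theta$ by $t^2$, whence $j^*(\nabla^{k,r}\phi)=t^{k-r+1}\otimes Df_\phi$. By \eqref{E:inclusion} in weight $k+2$ and type $r+1$, this says that $f_{\nabla^{k,r}\phi}=Df_\phi$. \qed

\begin{remark}
Formula \eqref{E:bracket} mentions neither $n$ nor $v$. It is therefore compatible with enlarging $n$ and shrinking $v$, and defines an operator on $\varinjlim_vM_r^{\dagger,v}(\chi_A)$. It also shows that $D(fg)=f\,Dg+g\,Df$ and $Dt=0$. So $D$ commutes with the inclusions $M_r^{\dagger,v}(\chi_A)\subset M_{r+1}^{\dagger,v}(\chi_A)$, which are multiplication by $t$.
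\end{remark}

\subsection{Comparison with the operator of Harron and Xiao}
Choose a splitting $\calH=\omega\oplus\omega^{-1}$, and let $u\in\calS^1$ be the generator of $\pi^*\omega^{-1}$ dual to $t$. By the definition of Kodaira--Spencer, and because $t\wedge u$ is horizontal,
\[
\nabla t=t\otimes\alpha+u\otimes\theta,\qquad
\nabla u=\lambda t\otimes\theta-u\otimes\alpha
\]
for a $1$-form $\alpha$ and a modular form $\lambda$ of weight $4$, regarded as a function on $F_A$. If $t=ze$ as above, and the $\omega$-component of $\nabla e$ is $e\otimes\beta$, then $\alpha=dz/z+\beta$. The section $e$ corresponds to the function $z^{-1}$, and $d(z^{-1})\equiv z^{-1}\beta$ modulo $\alpha$. So the projection $\widetilde\Omega\to\pi^*\Omega^1$ that kills $\alpha$ is the principal connection used in \cite[\S3.6]{HX}, and the operator $\partial$ defined there is given by $dg\equiv(\partial g)\,\theta$ modulo $\alpha$.

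An element of $M_r^{\dagger,v}(\chi_A)$ is a sum of terms $g\,t^{r-i}u^i$ with $0\leq i\leq r$ and $g\in M_0^{\dagger,v}(\chi_A\chi_\cycl^{-2i})$. Reducing \eqref{E:bracket} modulo $\alpha$, we find
\[
D(g\,t^{r-i}u^i)=(\WT(\chi_A)-i)\,g\,t^{r-i}u^{i+1}+(\partial g)\,t^{r+1-i}u^i+i\lambda g\,t^{r+2-i}u^{i-1}.
\]
This is the three-term formula that serves as the definition in \cite[\S3.8]{HX}. The two operators are therefore equal. Since $D$ was defined without a splitting, we also recover the independence statement \cite[Proposition~3.9]{HX}.

\subsection{$q$-expansions}
On a small disk around a cusp, the canonical differential $\omega_\can$ of the Tate curve is a section of $F$. Along it, $t$ pulls back to $\omega_\can$ and $\theta$ to $dq/q$. By \cite[A1.3]{K}, there is a basis $\omega_\can,\eta_\can$ of $\calH$ with $\nabla\omega_\can=\eta_\can\otimes dq/q$ and $\nabla\eta_\can=0$. Write the pullback of $f\in M_r^{\dagger,v}(\chi_A)$ as $\sum_i\bff_i(q)\,\omega_\can^{r-i}\eta_\can^i$, and put $\bff=\sum_i\bff_i(q)Y^i$. Pulling back \eqref{E:bracket} shows that $\nabla^{\chi_A,r}$ acts by the Maass--Shimura formula
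\[
\bff\longmapsto q\frac{\partial\bff}{\partial q}+\WT(\chi_A)\,Y\bff-Y^2\frac{\partial\bff}{\partial Y}.
\]

\end{document}
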